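\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\d{{\rm d}}\def\e{{\rm e}}\def\F{\mathscr F}\def\EE{\mathcal E}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\si{\sigma}
\def\vv{\varepsilon}\def\hE{\widehat{\mathbb E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\title{\bf Integration by Parts Formula and Shift Harnack Inequalities
for SDEs with Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An explicit Driver-type integration by parts formula is proved for elliptic
SDEs driven multiplicatively by a subordinate Brownian motion $W_S$. The
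inverse Jacobian of a jump, which need not be integrable, is replaced by a
polynomial. The drift needs only one bounded continuous derivative and a
Dini-type condition on its divergence. We show that the moment condition
$\E S(T)^{-1/2}<\infty$ is necessary, and that for stable noise the condition
on the divergence gives the exact H\"older threshold. Heat kernel estimates
and shift Harnack inequalities for multiplicative noise follow.
\end{abstract}

\section{Introduction}

For a Markov process $X$ with transition operators $P_t$, an identity
$$P_T(\nn f)=\E\{f(X_T)N\}$$
with $N$ not depending on $f$ represents the derivative of the heat kernel in
its forward variable. Such formulas go back to Driver \cite{D} for the
Brownian motion on a compact manifold, and Wang \cite{W14} related them to
shift Harnack inequalities. For equations with \emph{additive} subordinate
Brownian noise and a drift with two bounded derivatives, a formula was found
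in \cite{W13} and extended to SPDEs in \cite{W16}. Both papers leave the
multiplicative case open. The same problem is raised in
\cite[Remark 1.1(4)]{WXZ}, together with that of the shift Harnack
inequality. We treat both problems in finite dimensions, and we also weaken
the hypothesis on the drift.

Fix $T>0$ and $x\in\R^d$. We study
\begin{equation}\label{SDE}
X_t=x+\int_0^tb_r(X_r)\d r+\int_0^t\si_r(X_{r-})\d W_{S(r)}+V_t,
\qquad t\in[0,T].
\end{equation}
Here $b:[0,T]\times\R^d\to\R^d$ and $\si:[0,T]\times\R^d\to\R^{d\times m}$
are measurable and locally bounded. The processes $W,S,V$ are independent and
start at $0$: $W$ is an $m$-dimensional Brownian motion, $V$ is any
c\`adl\`ag process in $\R^d$, and $S$ is a subordinator, possibly with drift,
with $\E\e^{-rS(t)}=\e^{-tB(r)}$. Our standing hypotheses, with constants
$K_1,K\ge0$ and $\lambda>0$ independent of $t$, are the following.
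\begin{enumerate}
\item[(H1)] $b_t\in C^1$ and $\|\nn b_t\|_\infty\le K_1$.
\item[(H2)] $\si_t\in C^2$, $\si_t\si_t^*\ge\lambda^{-2}I$, and for
$u,v\in\R^d$,
$$\|\nn_u\si_t\|_\infty\le K|u|,\qquad
\|\nn_u\nn_v\si_t\|_\infty\le K^2|u||v|.$$
\end{enumerate}
Neither $b$ nor $\si$ has to be bounded, and additive noise corresponds to
$K=0$. Equation \eqref{SDE} has a unique solution, and we write
$P_Tf(x)=\E f(X_T)$.

Let $\omega:(0,\infty)\to[0,2dK_1]$ be nondecreasing, with $\omega(r)/r$
nonincreasing, such that
$$|\dv b_t(y)-\dv b_t(z)|\le\omega(|y-z|),\qquad y\ne z,\ t\in[0,T].$$
The constant $\omega=2dK_1$ always qualifies. We shall use the conditions
\begin{gather}
\E S(T)^{-1/2}<\infty,\label{S}\\
\int_0^T\E\,\frac{\omega(\sqrt{S(t)})}{\sqrt{S(t)}}\,\d t<\infty.\label{Dini}
\end{gather}
The first is the condition of \cite{W13}. Given \eqref{S}, the second is
automatic if $\dv b_t$ is Lipschitz uniformly in $t$. For $\alpha$-stable
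noise it holds for every $b$ satisfying (H1) when $\alpha>1$, and for
$\gamma$-H\"older divergence with $\gamma>1-\alpha$ when $\alpha\le1$.

\medskip
Let us see why the argument of \cite{W13} stops at additive noise. Its weight
contains the inverse of the Jacobian $\nn_xX_T$. A jump $z$ of $W_S$, made
from the position $y$, multiplies this Jacobian by $I+A_t(y,z)$, where
$$A_t(y,z)=\sum_{j=1}^mz_jA^j_t(y),\qquad A^j_t=\nn(\si_te_j).$$
Given $S$, the jump is Gaussian. So already for $d=m=1$ the inverse of this
factor has infinite first moment wherever $\si_t'\ne0$. We avoid the inverse
by means of the identity
\begin{equation}\label{key}
I=(I+A)(I-A+A^2)-A^3.
\end{equation}
The first term passes a derivative to the position before the jump. The
second is removed by a Gaussian integration by parts in the jump itself. This
costs a term of order $\Delta S(t)$, which is summable over all jumps.

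To write down the weight, put $\rho_t=\si_t^*(\si_t\si_t^*)^{-1}$, so that
$\si_t\rho_t=I$ and $\|\rho_t\|\le\lambda$. For a $d\times d$ matrix field
$Q$ and for $\delta>0$, define vectors $\Dv Q$ and $H_t(y,z,\delta)$ by
\begin{gather*}
\<\Dv Q,v\>=\dv_y(Qv),\\
\<H_t(y,z,\delta),v\>=\delta^{-1}\<\rho_t(y)A_t(y,z)^3v,z\>
-\dv_z\big\{\rho_t(y)A_t(y,z)^3v\big\},
\end{gather*}
and set $H_t(y,z,0)=0$. Let $R\in(0,\infty]$ satisfy $K^2R<\infty$, with the
convention $0\cdot\infty=0$. We use only the last $R$ units of the clock $S$:
$$a=(S(T)-R)^+,\qquad k(t)=(S(t)-a)^+,\qquad U_t=W_{a+k(t)}-W_a.$$
Let $g$ be a bounded measurable function on $[0,T]\times\R^d$, which may
depend on $S$, with $g_t\in C^1$ and $\int_0^T\|\nn g_t\|_\infty\d t<\infty$.
Let $M$ solve the linear equation
\begin{equation}\label{M}
\begin{split}
M_t={}&\int_0^t\rho_r^*\,\d U_r
+\int_0^t\big\{k(r)\nn g_r-(\nn b_r)^*M_r\big\}\d r\\
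&-\sum_j\int_0^t\big\{(A_r^j)^*M_{r-}-k(r-)\Dv A_r^j\big\}\d U_r^j\\
&+\sum_{i,j}\int_0^t\big\{(A_r^iA_r^j)^*M_{r-}
-k(r-)\Dv(A_r^iA_r^j)\big\}\d[U^i,U^j]_r\\
&-\sum_{r\le t}k(r-)H_r(X_{r-},\Delta U_r,\Delta k(r)).
\end{split}
\end{equation}
All coefficients are evaluated at $X_{r-}$. The integrals are It\^o integrals
in the filtration generated by $W_{\cdot\wedge S(t)}$ and the whole paths of
$S$ and $V$. Finally, set
$$N^{R,g}=\frac{M_T}{S(T)\wedge R},\qquad c_t=\dv b_t-g_t,\qquad
\EE_t=\exp\int_t^Tc_r(X_r)\d r.$$

\begin{thm}\label{T1}
Assume {\rm (H1)}, {\rm (H2)} and \eqref{S}, and let $K^2R<\infty$. Define
$N$ in either of the following ways.
\begin{enumerate}
\item[$(a)$] If $\dv b_t\in C^1$ and $\sup_t\|\nn\dv b_t\|_\infty<\infty$,
let $N=N^{R,\dv b}$.
\item[$(b)$] If \eqref{Dini} holds, fix a smooth probability density $\phi$
supported in the unit ball. For $t<T$ put
$$r_t=\sqrt{S(T)-S(t)},\qquad g_t(y)=\int\dv b_t(y-r_tz)\phi(z)\d z,$$
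and let $R_t$ be the largest integer power of $2$ not exceeding
$R\wedge r_t^2$. Let
$$N=\EE_0N^{R,g}-\int_0^Tc_t(X_t)\,\EE_t\,N^{R_t,g}\,\d t.$$
\end{enumerate}
Then $N$ is integrable and
\begin{equation}\label{IBP}
P_T(\nn f)(x)=\E\{f(X_T)N\},\qquad f\in C_b^1(\R^d).
\end{equation}
For each $q\ge1$ there is $C_q$, independent of $x$ and $V$, such that
\begin{equation}\label{Lq}
\E|N|^q\le C_q\big(1+\E S(T)^{-q/2}\big).
\end{equation}
The law of $X_T$ has a density $p_T(x,\cdot)\in W^{1,1}(\R^d)$, and
$\nn_y\log p_T(x,y)=-\E(N\,|\,X_T=y)$.
\end{thm}

To recover \cite[Theorem 1.1]{W13}, take $m=d$, $K=0$ and $R=\infty$ in
$(a)$. With $J_t'=\nn b_t(X_t)J_t$ and $J_0=I$, equation \eqref{M} gives
$$\<M_T,v\>=\Big\<\int_0^T(\si_t^{-1}J_t)^*\d W_{S(t)},J_T^{-1}v\Big\>
+\int_0^TS(t)\<\nn\dv b_t(X_t),J_tJ_T^{-1}v\>\d t.$$
This equals the variable $M_T^v$ of that paper, by Fubini's theorem and the
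invariance of the trace under conjugation. Part $(b)$ involves no second
derivative of $b$, so it improves that theorem for additive noise as well.

The next result shows that \eqref{S} cannot be weakened for any choice of the
coefficients, and that \eqref{Dini} gives the right H\"older exponent.

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Assume {\rm (H1)} and {\rm (H2)}, and let $V$ be deterministic.
If $|P_T(\nn f)(x)|\le C\|f\|_\infty$ for some $x$ and $C$ and all
$f\in C_b^1(\R^d)$, then \eqref{S} holds. In particular, when $\dv b_t$ is
Lipschitz uniformly in $t$, a formula \eqref{IBP} with an integrable $N$
exists if and only if \eqref{S} holds.
\item[$(2)$] Let $\alpha\in(0,1]$, $B(r)=(2r)^{\alpha/2}$, $\si=I$, $V=0$ and
$x=0$. There is a drift satisfying {\rm (H1)} and
$|\dv b_t(y)-\dv b_t(z)|\le2|y-z|^{1-\alpha}$ for which \eqref{IBP} fails for
every integrable $N$.
\end{enumerate}
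\end{thm}

We turn to applications. Shift Harnack inequalities are usually deduced from
exponential moments of the weight, which are not to be expected from the
solution of a linear equation such as \eqref{M}. However, the conditional
mean of $N$ given $(S,V,X_T)$ does not depend on $R$, so we may choose a
different $R$ for each of its moments. Put
$$\Lambda=\int_0^T\frac{\omega(r_t)}{r_t}\d t,\qquad
\Theta=S(T)^{-1/2}+\Lambda.$$
Under \eqref{Dini}, all moments of $\Lambda$ are finite; see \eqref{Kac}.

\begin{cor}\label{C1}
Assume {\rm (H1)}, {\rm (H2)}, \eqref{S} and \eqref{Dini}. There is a
constant $C$, depending only on $d,m,\lambda$ and an upper bound for $K_1T$,
such that the following hold for all $x,v\in\R^d$ and all bounded measurable
$f>0$.
\begin{enumerate}
\item[$(1)$] $\|p_T(x,\cdot)\|_\infty\le C\,\E(\Theta+K)^d$, and for $q\ge1$,
$$\Big(\int|\nn_y\log p_T(x,y)|^qp_T(x,y)\d y\Big)^{1/q}
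\le C\big\{\sqrt q\,(\E\Theta^q)^{1/q}+qK\big\}.$$
\item[$(2)$] For every $p>1$ with $\log p\ge CK|v|$,
$$(P_Tf)^p\le P_T\big(f^p(v+\cdot)\big)
\Big(\E\exp\Big[\frac{C|v|^2(\Theta^2+K^2)}{(\log p)^2}\Big]\Big)^{p-1}.$$
\item[$(3)$] $P_T\log f\le\log P_T\big(f(v+\cdot)\big)
+C\e^{CK|v|}|v|^2(\E\Theta^2+K^2)$.
\end{enumerate}
\end{cor}

The restriction on $p$ in (2) disappears for additive noise. We do not know
whether it is necessary when $K>0$. For stable-like noise the estimates read
as follows.

\begin{cor}\label{C2}
Assume {\rm (H1)} and {\rm (H2)} on $[0,1]$, and let
$\liminf_{r\to\infty}r^{-\alpha/2}B(r)>0$ for some $\alpha\in(0,2]$. If
$\alpha\le1$, assume also that $\dv b_t$ is $\gamma$-H\"older, uniformly in
$t$, for some $\gamma\in(1-\alpha,1]$. Then \eqref{IBP} holds for
$T\in(0,1]$. For $q,v,f$ as above, and with constants independent of $T$,
\begin{gather*}
\int|\nn_y\log p_T(x,y)|^qp_T(x,y)\d y\le\frac{C_q}{T^{q/\alpha}},\qquad
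\|p_T(x,\cdot)\|_\infty\le\frac C{T^{d/\alpha}},\\
P_T\log f\le\log P_T\big(f(v+\cdot)\big)
+\frac{C\e^{CK|v|}|v|^2}{T^{2/\alpha}}.
\end{gather*}
If $\alpha>1$ and $\dv b_t$ is Lipschitz uniformly in $t$, then the
expectation in Corollary $\ref{C1}(2)$ is finite for all $v$ and $p>1$.
\end{cor}

Several earlier results are close to ours. Kusuoka \cite{K} proved existence
and regularity of densities for equations with multiplicative subordinate
Brownian noise, by Malliavin calculus conditional on $S$. Thus
differentiability of the density for smooth coefficients and stable noise is
known. For stable noise and H\"older coefficients, Menozzi and Zhang
\cite{MZ} obtained two-sided kernel bounds and a logarithmic gradient
estimate in the backward variable. For multiplicative Brownian noise, Huang,
Zhang and Liu \cite{HZL} gave a formula based on the inverse Jacobian, and
noted in their Remark 2.3 that it does not yield a shift Harnack inequality
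in the usual way. Formulas and shift Harnack inequalities for diffusions on
manifolds are in \cite{TT}, for Feynman--Kac semigroups in \cite{Th}, and
shift Harnack inequalities for subordinate semigroups are in \cite{DS}. A
preprint on Driver-type formulas for the special degenerate class of nonlocal
Kohn--Laplacians is announced in \cite{HZ}.

As to the method, conditioning on $S$ comes from \cite{K,Z}. Our cut-off $R$
is a time-reversed version of the stopping time in the Bismut formula of
\cite{WXZ}, where a jump is also shifted in a direction depending on that
jump. Propagating a weight forward, partly by the Jacobian and partly by
differentiating the noise kernel, is the idea of Ni's divergence-kernel
formula \cite{Ni}. That formula is proved in discrete time, with a formal
Brownian limit, and it inverts the Jacobian of each step. The identity
\eqref{key} removes this inversion.

Section 2 proves a weighted formula for a deterministic time change. The
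results above are deduced from it in Section 3.

\section{Integration by parts formula with a fixed time change}

In this section $V$ is deterministic, and $S$ is replaced by a nondecreasing
c\`adl\`ag function $\ell$ with $\ell(0)=0<\ell(T)$. We keep the notation of
Section 1, and write $L_t=W_{\ell(t)}$, $\F_t=\si(W_r:r\le\ell(t))$
(completed) and $\|\cdot\|_q$ for the norm of $L^q(\P)$. Note that
$k(T)=\ell(T)\wedge R$.

\begin{thm}\label{T3}
Assume {\rm (H1)} and {\rm (H2)}, and let $R$ and $g$ be as in \eqref{M}.
Let $s\in[0,T)$ satisfy $\ell(s)\le a$, and let $F$ be bounded and
$\F_s$-measurable. Then
\begin{equation}\label{Q1}
\E\{F\EE_s\nn f(X_T)\}=\E\{F\EE_sf(X_T)N^{R,g}\},\qquad f\in C_b^1(\R^d).
\end{equation}
Moreover, for $q\ge2$,
\begin{equation}\label{Q2}
\|N^{R,g}\|_q\le C\Big(\sqrt{\frac q{\ell(T)\wedge R}}
+\int_0^T\|\nn g_t\|_\infty\d t\Big),
\end{equation}
where $C$ depends only on $d,m,\lambda$ and upper bounds for $K_1T$ and
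$qK^2R$.
\end{thm}

We shall approximate the equation by alternating Gaussian jumps and motions
along the drift. Let $F$ be a bounded random variable, let $Y,M$ be random
vectors in $\R^d$ with $M$ integrable, and let $k\ge0$ be a number. Call
$(F,Y,M,k)$ \emph{balanced} if
$$k\,\E\{F\nn f(Y)\}=\E\{Ff(Y)M\},\qquad f\in C_b^1(\R^d).$$
For example, $(F,Y,0,0)$ is balanced. Summing over coordinates and
mollifying, we see that a balanced quadruple satisfies
\begin{equation}\label{vec}
k\,\E\{F\dv G(Y)\}=\E\{F\<G(Y),M\>\}
\end{equation}
for every bounded continuous vector field $G$ whose distributional divergence
is bounded and continuous.

\begin{lem}\label{L1}
Fix a time $t$ and omit it from the notation. Let $(F,Y,M,k)$ be balanced,
and let $Z\sim N(0,\delta I_m)$, $\delta>0$, be independent of $(F,Y,M)$. Put
$\Gamma=I-A+A^2$ and
\begin{equation}\label{step}
\begin{split}
Y'&=Y+\si(Y)Z,\\
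M'&=\rho(Y)^*Z+\Gamma(Y,Z)^*M-k\Dv\Gamma(Y,Z)-kH(Y,Z,\delta).
\end{split}
\end{equation}
\begin{enumerate}
\item[$(1)$] $(F,Y',M',k+\delta)$ is balanced. If $k=0$ and $M=0$, this
remains true for $Y'=Y+\si(Y)(Z'+Z)$, provided $Z$ is independent of
$(F,Y,Z')$.
\item[$(2)$] For $q\ge2$,
$$\|M'\|_q^2\le\e^{CqK^2\delta}\big(\|M\|_q^2+Cq\delta\big),$$
where $C$ depends only on $d,m,\lambda$ and an upper bound for
$qK^2(k+\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $v\in\R^d$. For fixed $z$, apply \eqref{vec} to
$G(y)=f(y+\si(y)z)\Gamma(y,z)v$, and then integrate in $z$. Since
$(I+A)\Gamma=I+A^3$, we get
$$k\,\E\{F\<\nn f(Y'),(I+A^3)v\>\}
=\E\{Ff(Y')\<\Gamma^*M-k\Dv\Gamma,v\>\}.$$
Next we have $\<\nn_z[f(y+\si(y)z)],\rho(y)u\>=\<\nn f(y+\si(y)z),u\>$.
Gaussian integration by parts in $Z$, with $u=A^3v$ and with $u=v$, gives
\begin{align*}
\E\{F\<\nn f(Y'),A^3v\>\}&=\E\{Ff(Y')\<H,v\>\},\\
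\delta\,\E\{F\<\nn f(Y'),v\>\}&=\E\{Ff(Y')\<\rho^*Z,v\>\}.
\end{align*}
All integrands are bounded by $1+|M|$ times a polynomial in $|Z|$. Subtract
$k$ times the second identity from the first and add the third. This proves
the first claim. If $k=0$ and $M=0$, only the third identity is needed, and
it is not affected by $Z'$.

(2) Let $\mu=\|M\|_q<\infty$. Write $M'=M+QZ+\zeta$, where
$$QZ=\rho^*Z-A^*M+k\Dv A,\qquad \zeta=(A^2)^*M-k\Dv(A^2)-kH.$$
The matrix $Q$ is a function of $(Y,M)$. By (H2),
\begin{gather*}
\|A\|\le K|Z|,\qquad|\Dv A|\le dK^2|Z|,\qquad|\Dv(A^2)|\le2dK^3|Z|^2,\\
|H|\le\lambda K^3(\delta^{-1}|Z|^4+3m|Z|^2).
\end{gather*}
Since $\||Z|^j\|_q\le C(q\delta)^{j/2}$ for $j\le4$ and $qK^2k\le C$,
independence gives
$$\big\|\|Q\|_{HS}\big\|_q\le C(1+K\mu),\qquad
\|\zeta\|_q\le Cq\delta(K^2\mu+qkK^3)\le Cq\delta K(1+K\mu).$$
Let $\widetilde W$ be a Brownian motion independent of $(Y,M)$, and put
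$\psi(u)=\E|M+Q\widetilde W_u|^q$. It\^o's formula and H\"older's inequality
give $\psi'\le\frac12q(q-1)\psi^{1-2/q}\|\|Q\|_{HS}\|_q^2$. Integrating over
$[0,\delta]$, we obtain
$$\|M+QZ\|_q^2\le\mu^2+Cq\delta(1+K\mu)^2.$$
Now expand $(\|M+QZ\|_q+\|\zeta\|_q)^2$ and use $K\sqrt{q\delta}\le C$. The
result is $\|M'\|_q^2\le\mu^2+Cq\delta(1+K\mu)^2$, which implies (2).
\end{proof}

\begin{lem}\label{L2}
Let $(F,Y,M,k)$ be balanced, and let $0\le u\le t\le T$. Define
\begin{gather*}
\varphi_t(y)=y+\int_u^tb_r(\varphi_r(y))\d r+V_t-V_u,\\
\widetilde M_t=M+\int_u^t\big\{k\nn g_r(\varphi_r(Y))
-\nn b_r(\varphi_r(Y))^*\widetilde M_r\big\}\d r.
\end{gather*}
Then $\big(F\exp\int_u^tc_r(\varphi_r(Y))\d r,\ \varphi_t(Y),\
\widetilde M_t,\ k\big)$ is balanced, and
$$|\widetilde M_t|\le\e^{K_1(t-u)}
\Big(|M|+k\int_u^t\|\nn g_r\|_\infty\d r\Big).$$
\end{lem}

\begin{proof}
The bound follows from Gronwall's lemma. The map $\varphi_t$ is $C^1$. Its
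Jacobian $J_t$ and $J_t^{-1}$ are bounded, and
$\det J_t=\exp\int_u^t\dv b_r(\varphi_r)\d r$. Variation of constants gives
$$J_t(Y)^*\widetilde M_t=M+k\eta(Y),\qquad
\eta:=\int_u^tJ_r^*\nn g_r(\varphi_r)\d r=\nn\int_u^tg_r(\varphi_r)\d r.$$
The field $(\det J_t)J_t^{-1}v$ has zero distributional divergence. This is
Piola's identity, which extends from smooth to $C^1$ maps by mollification.
Hence the bounded continuous field
$$G=f(\varphi_t)\,\e^{-\int_u^tg_r(\varphi_r)\d r}(\det J_t)J_t^{-1}v
=f(\varphi_t)\,\e^{\int_u^tc_r(\varphi_r)\d r}J_t^{-1}v$$
has the bounded continuous divergence
$$\dv G=\e^{\int_u^tc_r(\varphi_r)\d r}
\big\{(\nn_vf)(\varphi_t)-f(\varphi_t)\<\eta,J_t^{-1}v\>\big\}.$$
Substituting this into \eqref{vec} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In Steps 1, 3 and 4 the constants may depend on all the data, but not on $n$.

\emph{Step 1. The equation for $M$.} For $\delta>0$ let $h(z,\delta)$ be the
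array with entries
$$\delta^{-1}z_iz_jz_lz_p-\partial_{z_p}(z_iz_jz_l),\qquad1\le i,j,l,p\le m,$$
and let $h(z,0)=0$. Then
$\<H,v\>=\sum(\rho A^iA^jA^lv)_p\,h_{ijlp}$. If $Z\sim N(0,\delta I_m)$, then
$\E h(Z,\delta)=0$ and $\|h(Z,\delta)\|_4\le C\delta$. So the series in
$$\Xi_t=\Big(U_t,\ ([U^i,U^j]_t)_{i,j},\
\sum_{r\le t}h(\Delta U_r,\Delta k(r))\Big)$$
converges absolutely, a.s.\ and in $L^4$. For $r<t$ the increment
$\Xi_t-\Xi_r$ is independent of $\F_r$, has mean $(0,(k(t)-k(r))I,0)$, and
has second moment at most $C(k(t)-k(r))$. Doob's inequality and the
Cauchy--Schwarz inequality therefore give, for predictable $\Phi$,
\begin{equation}\label{iso}
\E\sup_{u\le t}\Big|\int_{(0,u]}\Phi_r\,\d\Xi_r\Big|^2
\le C\int_{(0,t]}\E|\Phi_r|^2\d\ell(r).
\end{equation}
The same holds with $L$ in place of $\Xi$. Equation \eqref{M} has the form
\begin{equation}\label{gen}
\d Y_r=\Phi_r(Y_{r-})\d\Xi_r+\Psi_r(Y_r)\d r,
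\end{equation}
where $\Phi_r,\Psi_r$ have deterministic Lipschitz constants, $\Phi_r(0)$ is
bounded, and $|\Psi_r(0)|$ is bounded by an integrable deterministic
function. Equation \eqref{SDE} has the same form, with driver $L$ and the
additional term $\d V_r$. Both thus have unique solutions, and \eqref{iso}
and Gronwall's lemma give $\E\sup_{t\le T}(|X_t|^2+|M_t|^2)<\infty$. Since
$k(s)=0$, we have $M=0$ on $[0,s]$.

\emph{Step 2. The discrete formula.} Let $t_i=s+i(T-s)/n$ and
$I_i=(t_{i-1},t_i]$. Write $\Delta_i$ for the increment over $I_i$, and put
$\underline r=t_{i-1}$, $\overline r=t_i$ for $r\in I_i$.

As $\si$ is only measurable in time, we sample it at suitable points
$\tau_i\in I_i$ and set $\si_r^n=\si_{\tau_i}$ on $I_i$. Regard
$r\mapsto\si_r$ as a measurable map into the Polish space $C^2_{loc}$. By
Lusin's theorem it is uniformly continuous on compact sets $E_j\subset(s,T]$
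whose complements have $\d\ell$-measure at most $2^{-j}$. Choose
$n=n_j\uparrow\infty$ so that its oscillation on each $E_j\cap I_i$ is at
most $1/j$, and take $\tau_i\in E_j\cap I_i$ whenever this set is nonempty.
From now on $n$ runs through this sequence. By the Borel--Cantelli lemma,
\begin{equation}\label{tags}
\si_r^n\to\si_r\ \text{ in }C^2_{loc}\quad\text{for }\d\ell\text{-a.e. }r.
\end{equation}

Start from $(X_s^n,M_s^n)=(X_s,0)$. Given the values at $t_{i-1}$, put
$$Y_i'=X^n_{t_{i-1}}+\si_{\tau_i}(X^n_{t_{i-1}})\Delta_iL.$$
Define $M_i'$ by the second line of \eqref{step} at time $\tau_i$, with
$$(Y,M,k,Z,\delta)=(X^n_{t_{i-1}},M^n_{t_{i-1}},k(t_{i-1}),
\Delta_iU,\Delta_ik).$$
On $I_i$, let $(X^n,M^n)$ evolve from $(Y_i',M_i')$ as in Lemma \ref{L2},
with $u=t_{i-1}$ and $k=k(t_i)$.

If $k(t_{i-1})>0$, then $\Delta_iL=\Delta_iU$, and the first claim of Lemma
\ref{L1}(1) applies; there is no jump if $\Delta_ik=0$. If
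$k(t_{i-1})=0<k(t_i)$, then $M^n_{t_{i-1}}=0$, and the second claim applies
with $Z'=W_a-W_{\ell(t_{i-1})}$. If $k(t_i)=0$, then $M^n_{t_i}=0$ and
balance is trivial. Induction using Lemmas \ref{L1} and \ref{L2} now gives
\begin{equation}\label{disc}
k(T)\,\E\big\{F\e^{\int_s^Tc_r(X_r^n)\d r}\nn f(X_T^n)\big\}
=\E\big\{F\e^{\int_s^Tc_r(X_r^n)\d r}f(X_T^n)M_T^n\big\}.
\end{equation}
The estimates in the two lemmas, and the inequality
$\sqrt{(u+w)^2+z}\le\sqrt{u^2+z}+w$ for $u,w,z\ge0$, give by induction
\begin{equation}\label{discq}
\|M^n_{t_i}\|_q\le\e^{CqK^2k(t_i)+K_1(t_i-s)}
\Big(\sqrt{Cqk(t_i)}+k(T)\int_s^{t_i}\|\nn g_r\|_\infty\d r\Big),
\end{equation}
with $C$ as in Lemma \ref{L1}(2).

\emph{Step 3. Consistency of the increments.} The scheme for $M$ uses
$$\xi_i=\big(\Delta_iU,\ \Delta_iU\otimes\Delta_iU,\
h(\Delta_iU,\Delta_ik)\big)$$
in place of $\Delta_i\Xi$. The error $\vv_i=\xi_i-\Delta_i\Xi$ is centered,
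$\F_{t_i}$-measurable and independent of $\F_{t_{i-1}}$. Its first component
vanishes, so $\|\vv_i\|_4\le C\Delta_ik$. Let $i(r)$ be the index with
$r\in I_{i(r)}$. We claim that
\begin{equation}\label{cons}
\sum_i\E|\vv_i|^2
=\int_{(s,T]}\frac{\E|\vv_{i(r)}|^2}{\Delta_{i(r)}k}\,\d k(r)
\longrightarrow0.
\end{equation}
The integrand is at most $C\Delta_{i(r)}k$. So it is bounded, and it tends to
$0$ if $k$ is continuous at $r$. If $\Delta k(r)>0$, both $\xi_{i(r)}$ and
$\Delta_{i(r)}\Xi$ converge a.s.\ to $\Delta\Xi_r$, and the $L^4$ bound gives
$\E|\vv_{i(r)}|^2\to0$. Dominated convergence proves \eqref{cons}.

\emph{Step 4. Convergence.} We treat first $Y=X$ and then $Y=M$. For $Y=X$,
read $L$ for $\Xi$ and $\Delta_iL$ for $\xi_i$, so that $\vv_i=0$. Apart from
$V_t-V_s$, which cancels in $X^n-X$, both schemes have the form
$$Y_t^n=Y_s+\sum_{i\le i(t)}\Phi^n_{t_i}(Y^n_{t_{i-1}})\xi_i
+\int_s^t\Psi_r^n(Y_r^n)\d r.$$
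Here $\Phi_r^n$ is constant in $r\in I_i$ and $\F_{t_{i-1}}$-measurable, and
$\Phi^n,\Psi^n$ obey the bounds stated after \eqref{gen} uniformly in $n$. In
both cases we shall check that
\begin{equation}\label{coef}
\int_{(s,T]}\E|\Phi_r^n(Y_{\underline r})-\Phi_r(Y_{r-})|^2\d\ell(r)
+\E\Big(\int_s^T|\Psi_r^n(Y_r)-\Psi_r(Y_r)|\d r\Big)^2\to0.
\end{equation}
Assume this for the moment. We have
\begin{align*}
Y_t^n-Y_t={}&\int_{(s,\overline t]}
\big\{\Phi_r^n(Y^n_{\underline r})-\Phi_r(Y_{r-})\big\}\d\Xi_r
+\int_{(t,\overline t]}\Phi_r(Y_{r-})\d\Xi_r\\
&+\sum_{i\le i(t)}\Phi_{t_i}^n(Y^n_{t_{i-1}})\vv_i
+\int_s^t\big\{\Psi_r^n(Y_r^n)-\Psi_r(Y_r)\big\}\d r.
\end{align*}
The terms of the sum are orthogonal, so it tends to $0$ in $L^2$, uniformly
in $t$, by \eqref{discq} and \eqref{cons}. By \eqref{iso} and \eqref{coef},
the bounded function $D_n(t)=\E|Y_t^n-Y_t|^2$ satisfies
$$D_n(t)\le C\Big\{\sum_{i\le i(t)}D_n(t_{i-1})\Delta_i\ell
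+\int_s^tD_n(r)\d r+\ell(\overline t)-\ell(t)\Big\}+o(1),$$
with $o(1)$ uniform in $t$. Since
$\int_s^T(\ell(\overline r)-\ell(r))\d r\le T\ell(T)/n$, Gronwall's lemma
removes the integral at the cost of a larger $C$. At grid points
$\overline t=t$, so the discrete Gronwall lemma gives $\max_iD_n(t_i)\to0$.
Right continuity of $\ell$ then gives $D_n(t)\to0$ for every $t$.

For $Y=X$ we have $\Phi^n=\si^n$ and $\Psi^n=b$. Thus \eqref{coef} follows
from \eqref{tags}, $X_{\underline r}\to X_{r-}$ and dominated convergence.
Consequently $X_r^n\to X_r$ and $X^n_{\underline r}\to X_{r-}$ in probability
for each $r$.

For $Y=M$, the coefficients of the affine map $\Phi_r^n$ are uniformly
bounded. They are continuous functions of $k(\underline r)$ and of
$(\si_r^n,\nn\si_r^n,\nn^2\si_r^n)(X^n_{\underline r})$. Hence they converge
in probability to those of $\Phi_r$ for $\d\ell$-a.e.\ $r$. Also,
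$$\Psi_r^n(y)=k(\overline r)\nn g_r(X_r^n)-\nn b_r(X_r^n)^*y
\longrightarrow\Psi_r(y)$$
in probability. Since $\E\sup_t|M_t|^2<\infty$ and
$\int_0^T\|\nn g_r\|_\infty\d r<\infty$, dominated convergence again gives
\eqref{coef}.

Thus $M_T^n\to M_T$ in $L^2$. The function $c$ is bounded and continuous in
space, so \eqref{disc} converges to $k(T)$ times \eqref{Q1}. Fatou's lemma
applied to \eqref{discq} gives \eqref{Q2}.
\end{proof}

\section{Proofs}

Write $\hE$ for the conditional expectation given $(S,V)$. Theorem \ref{T3}
applies under $\hE$.

We shall use the following standard fact. Let $F>0$ be bounded and $N$
integrable, and suppose that $\E\{F\nn f(Y)\}=\E\{Ff(Y)N\}$ for all
$f\in C_b^1$. The measure $\E(F;Y\in\cdot)$ then has a finite measure as its
distributional gradient, so it has a density $w$ by Malliavin's lemma
\cite[Lemma 2.1.1]{Nu}. The identity says that $w\in W^{1,1}$ and
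$\nn w=-w\,\E(FN|Y=\cdot)/\E(F|Y=\cdot)$. Jensen's inequality and the chain
rule, applied to $(w+\vv)^{1/q}$ with $\vv\downarrow0$, give
\begin{equation}\label{score}
q^q\int|\nn w^{1/q}|^q\d y=\int|\nn\log w|^qw\,\d y\le\E\{F|N|^q\}
\end{equation}
for every $q\ge1$ for which the right side is finite.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\P(S(t)=0)=\e^{-tB(\infty)}$, condition \eqref{S} forces
$B(\infty)=\infty$. Hence a.s.\ $r_t>0$ for all $t<T$.

In case $(a)$ we have $c=0$ and $\EE_0=1$. Apply Theorem \ref{T3} with $s=0$,
$F=1$ and the exponent $q\vee2$, and average over $(S,V)$. This gives
\eqref{Lq} and \eqref{IBP}.

For case $(b)$, let $\chi(u)=\omega(\sqrt u)/\sqrt u$, which is
nonincreasing. If $t_1<\dots<t_n<t_{n+1}=T$, then
$\chi(S(T)-S(t_j))\le\chi(S(t_{j+1})-S(t_j))$. Expanding $\Lambda^n$ and
using the independence of increments, as in Khas'minskii's lemma, we get
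\begin{equation}\label{Kac}
\E\Lambda^n\le n!\Big(\int_0^T\E\chi(S(t))\d t\Big)^n<\infty,\qquad n\ge1.
\end{equation}
By the definition of $g$ and since $\int\nn\phi=0$,
$$\|c_t\|_\infty\le\omega(r_t)\le2dK_1,\qquad
\|\nn g_t\|_\infty\le\|\nn\phi\|_{L^1}\frac{\omega(r_t)}{r_t}.$$
So $g$ is a.s.\ admissible in \eqref{M}, and $\EE_t\le\e^{2dK_1T}$. Since
$\frac12(R\wedge r_t^2)\le R_t\le R\wedge S(T)$, estimate \eqref{Q2} gives,
for $q\ge2$,
\begin{align*}
(\hE|N^{R,g}|^q)^{1/q}&\le C\sqrt q\,\big(S(T)^{-1/2}+R^{-1/2}+\Lambda\big),\\
(\hE|N^{R_t,g}|^q)^{1/q}&\le C\sqrt q\,\big(r_t^{-1}+R^{-1/2}+\Lambda\big).
\end{align*}
Multiply the second bound by $\omega(r_t)$ and integrate. By Minkowski's
inequality,
\begin{equation}\label{cond}
(\hE|N|^q)^{1/q}\le C\sqrt q\,(\Theta+R^{-1/2}),\qquad q\ge2.
\end{equation}
With $\phi$ fixed once for each dimension, $C$ has the same dependence as in
\eqref{Q2}. Together with \eqref{Kac}, this proves \eqref{Lq}; for $q<2$ use
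\eqref{cond} with exponent $2$.

Next, differentiating $\EE_t$ in $t$ shows that
$$1=\EE_0-\int_0^Tc_t(X_t)\EE_t\,\d t.$$
Multiply by $\nn f(X_T)$ and take $\hE$. To the first term apply \eqref{Q1}
with $s=0$ and $F=1$. To the integrand apply \eqref{Q1} with $s=t$,
$F=c_t(X_t)$ and $R_t$ in place of $R$, which is allowed because
$S(t)\le S(T)-R_t$. The bounds above justify Fubini's theorem, and we obtain
\begin{equation}\label{condI}
\hE\,\nn f(X_T)=\hE\{f(X_T)N\}.
\end{equation}
Averaging gives \eqref{IBP}. In both cases, the statement on the density
follows from the fact recalled at the start of this section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Let $\theta_t=x+\int_0^tb_r(\theta_r)\d r+V_t$. We have
$\|\si_r(X_{r-})\|\le C+K|X_{r-}-\theta_{r-}|$. Hence Doob's inequality and
Gronwall's lemma give a deterministic $C$ such that
\begin{equation}\label{var}
\hE|X_T-\theta_T|^2\le CS(T)\quad\text{on }\{S(T)\le1\}.
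\end{equation}

Let $d\ge2$. The field $G(y)=(y-\theta_T)(\vv+|y-\theta_T|^2)^{-1/2}$
satisfies $|G|\le1$ and $\dv G\ge(d-1)(\vv+|y-\theta_T|^2)^{-1/2}$. By
hypothesis, $\E\dv G(X_T)$ is bounded uniformly in $\vv>0$. By Jensen's
inequality and \eqref{var}, so is $\E\{(\vv+CS(T))^{-1/2};S(T)\le1\}$.
Letting $\vv\downarrow0$ gives \eqref{S}.

Let $d=1$. Taking $f'$ to approximate the indicator of an interval, we get
from the hypothesis
\begin{equation}\label{ball}
\P(|X_T-\theta_T|\le\vv)\le C\vv,\qquad\vv>0.
\end{equation}
In particular $\P(S(T)=0)=0$, by \eqref{var}. Let $q\ge2$, to be chosen, and
fix a path of $S$ with $0<S(T)\le\delta_q:=(1+qK^2)^{-1}$. Apply Theorem
\ref{T3} with $g=0$, $R=S(T)$, $s=0$ and $F=1$. Then
$\e^{-K_1T}\le\EE_0\le\e^{K_1T}$. By \eqref{Q2} and \eqref{score}, the
measure
$$\hE\big(\EE_0;\ (X_T-\theta_T)/\sqrt{S(T)}\in\cdot\big)$$
has a continuous density $w$ with $\|(w^{1/q})'\|_{L^q(\R)}\le C/\sqrt q$. By
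\eqref{var} and Chebyshev's inequality, there are $D\ge1$ and $\kappa>0$ with
$\max_{[-D,D]}w\ge\kappa$. The constants $C,D,\kappa$ depend neither on $q$
nor on the path. H\"older's inequality gives
$$\min_{[-1,1]}w^{1/q}\ge\kappa^{1/q}-2DC/\sqrt q.$$
Fix $q$ so large that the right side is at least $1/2$. Then
$$\P(|X_T-\theta_T|\le\vv)\ge2^{1-q}\e^{-K_1T}\vv\,
\E\big\{S(T)^{-1/2};\ \vv^2\le S(T)\le\delta_q\big\}.$$
Compare with \eqref{ball} and let $\vv\downarrow0$ to obtain \eqref{S}. The
last assertion of (1) now follows from Theorem \ref{T1}$(b)$.

(2) Put $u_n=2^{n^2}$, $\tau_n=u_n^{-\alpha}$ and
$I_n=[T-\tau_n,T-\tau_n/2)$. We take only $n\ge n_0$, where $n_0$ is so large
that $\tau_n\le T/2$ and $\tau_{n+1}\le\tau_n/4$ for these $n$. Define
$$b_t(y)=u_n^{\alpha-2}\sin(u_ny_1)\,e_1\quad\text{for }t\in I_n,$$
and $b_t=0$ for all other $t$. Then (H1) holds with $K_1=1$. The required
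modulus follows from $u^{\alpha-1}\min\{2,ur\}\le2r^{1-\alpha}$.

Let $Y$ be the first coordinate of $X$, and $\psi_t(u)=\E\cos(uY_t)$. The
symbol of $W_S$ is $|\xi|^\alpha$, so It\^o's formula gives, for $u>0$,
$$\psi_t(u)=\e^{-tu^\alpha}-u\int_0^t\e^{-(t-r)u^\alpha}
\E\big\{\<b_r(X_r),e_1\>\sin(uY_r)\big\}\d r.$$
Let $u\in\{u_n,2u_n\}$ and $t\ge T-\tau_n$. The first term is $o(1/u_n)$. In
the second, the interval $I_n$ contributes at most $1/u_n$ in absolute value.
All other intervals together contribute at most
$$\frac1{u_n}\Big\{\sum_{j<n}\Big(\frac{u_n}{u_j}\Big)^2
\e^{-(u_n/u_j)^\alpha/4}+\sum_{j>n}\Big(\frac{u_n}{u_j}\Big)^2\Big\}
=o(1/u_n).$$
It follows first that $\sup_{r\in I_n}|\psi_r(2u_n)|\to0$, and then that
$$u_n\psi_T(u_n)=-u_n^\alpha\int_{I_n}\e^{-(T-r)u_n^\alpha}
\frac{1-\psi_r(2u_n)}2\,\d r+o(1)
\longrightarrow-\frac{\e^{-1/2}-\e^{-1}}2\ne0.$$
If \eqref{IBP} held with an integrable $N$, then $X_T$ would have a density
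in $W^{1,1}$. The Riemann--Lebesgue lemma would give $u_n\psi_T(u_n)\to0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{condI}, the conditional law of $X_T$ given $(S,V)$ has a density
$w\in W^{1,1}$. The vector $\xi=-\nn\log w(X_T)$ does not depend on $R$, and
it satisfies $\hE\nn f(X_T)=\hE\{f(X_T)\xi\}$. In particular $\hE\xi=0$. For
$q\ge2$, choose $R=1/(qK^2)$ in \eqref{cond}. By \eqref{score},
\begin{equation}\label{xi}
(\hE|\xi|^q)^{1/q}\le C(\sqrt q\,\Theta+qK),\qquad q\ge2,
\end{equation}
where now $C$ does not depend on $q$.

(1) Formula \eqref{IBP} also holds with $\xi$ in place of $N$. So the
integral bound follows from \eqref{score} and \eqref{xi}, the latter with
exponent $q\vee2$. Next take $q=d+1$ and $u=w^{1/q}$ in the
Gagliardo--Nirenberg inequality
$\|u\|_\infty\le C\|\nn u\|_{L^q}^{d/q}\|u\|_{L^q}^{1-d/q}$. This gives
$\|w\|_\infty\le C(\Theta+K)^d$, and it remains to average over $(S,V)$.

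(2) By \eqref{xi}, $\hE\xi=0$ and $n!\ge(n/\e)^n$, for $z\in\R^d$ we have
$$\hE\e^{\<\xi,z\>}\le1+\sum_{n\ge2}\Big(\frac{C\Theta|z|}{\sqrt n}\Big)^n
+\sum_{n\ge2}(CK|z|)^n.$$
For $y\ge0$ one has $\sum_{n\ge2}(y/\sqrt n)^n\le2(\e^{y^2}-1)$. Indeed, with
$a_j=y^{2j}/j!$, the term $n=2j$ is at most $a_j$, and the term $n=2j+1$ is
at most $\sqrt{a_ja_{j+1}}$. Consequently, for a constant $C_0$,
\begin{equation}\label{mgf}
\log\hE\e^{\<\xi,z\>}\le C_0|z|^2(\Theta^2+K^2)
\quad\text{whenever }C_0K|z|\le1.
\end{equation}

We now use the interpolation argument of \cite[Proposition 2.3]{W14}. Write
$\widehat Pf=\hE f(X_T)$ and
${\rm Ent}(G)=\widehat P(G\log G)-\widehat PG\log\widehat PG$. Put
$\beta=C_0|v|^2(\Theta^2+K^2)$, and let $\delta=\log p\ge C_0K|v|$. Young's
entropy inequality and \eqref{mgf} with $z=-v/\delta$ give, for
$G\in C_b^1$ with $\inf G>0$,
$$-\widehat P(\nn_vG)=-\hE\{G(X_T)\<\xi,v\>\}
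\le\delta\,{\rm Ent}(G)+\frac\beta\delta\widehat PG.$$
Let $f\in C_b^1$ with $\inf f>0$, and put $G_u=f^{p^u}(uv+\cdot)$ for
$u\in[0,1]$. Then
$$\frac{\d}{\d u}\big(p^{-u}\log\widehat PG_u\big)
=\frac{\delta\,{\rm Ent}(G_u)+\widehat P(\nn_vG_u)}{p^u\widehat PG_u}
\ge-\frac\beta{\delta p^u}.$$
Integrating over $[0,1]$ and multiplying by $p$, we find
\begin{equation}\label{condH}
(\widehat Pf)^p\le\widehat P\big(f^p(v+\cdot)\big)
\exp\Big[\frac{(p-1)\beta}{(\log p)^2}\Big].
\end{equation}
By approximation this holds for all bounded measurable $f>0$. Take $p$-th
roots, average over $(S,V)$ and apply H\"older's inequality. This proves (2).

(3) Apply \eqref{condH} to $f^{1/p}$ with $\log p=1+C_0K|v|$. By Jensen's
inequality,
$$\widehat P\log f\le p\log\widehat Pf^{1/p}
\le\log\widehat P\big(f(v+\cdot)\big)+\e^{1+C_0K|v|}\beta.$$
Average over $(S,V)$ and use the concavity of the logarithm.
\end{proof}

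\begin{proof}[Proof of Corollary \ref{C2}]
Choose $\kappa,u_0>0$ with $B(u)\ge\kappa u^{\alpha/2}$ for $u\ge u_0$. For
$\nu>0$,
\begin{equation}\label{neg}
\E S(t)^{-\nu}=\frac1{\Gamma(\nu)}\int_0^\infty u^{\nu-1}\e^{-tB(u)}\d u
\le\frac{u_0^\nu}{\Gamma(\nu+1)}
+\frac{2\Gamma(2\nu/\alpha)}{\alpha\Gamma(\nu)}(\kappa t)^{-2\nu/\alpha},
\end{equation}
where $\Gamma$ now denotes Euler's function. In particular \eqref{S} holds.
We may take $\omega(r)=(Cr^\gamma)\wedge2dK_1$, with $\gamma=0$ if
$\alpha>1$. The integrand in \eqref{Dini} is then at most
$Ct^{-(1-\gamma)/\alpha}$ on $(0,1]$, and this is integrable because
$1-\gamma<\alpha$. By \eqref{Kac} and \eqref{neg},
$\E\Theta^q\le C_qT^{-q/\alpha}$ for $T\in(0,1]$ and $q\ge1$. The formula and
the three estimates follow from Theorem \ref{T1} and Corollary \ref{C1}.

If $\dv b_t$ is uniformly Lipschitz, take $\gamma=1$, so that $\Lambda$ is
bounded. For $\alpha>1$, \eqref{neg} and Stirling's formula show that
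$\sum_nz^n\E S(T)^{-n}/n!$ converges for every $z>0$. Hence
$\E\e^{z\Theta^2}<\infty$ for every $z>0$, which is the last assertion.
\end{proof}

\end{document}
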